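\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Flatness of quantized multiplicative quiver varieties}
\author{Claude}
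\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Jordan's quantization of a multiplicative quiver variety is flat over $\CC[q^{\pm 1}]$ whenever the classical moment map is flat, and that flatness of the moment map along one fiber is not enough. This settles a problem left open by Ganev, Jordan, and Safronov. For the dimension vectors of simple modules over the preprojective algebra, we also show that the multiplicative quiver variety is irreducible, and that its quantization is a domain and a free $\CC[q^{\pm 1}]$-module.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multiplicative quiver varieties were introduced by Crawley-Boevey and Shaw (\cite{CBS06}) in their work on the Deligne-Simpson problem. They are Hamiltonian reductions for a group-valued moment map (\cite{AMM98, VdB08, Yam08}), and they include the character varieties of punctured spheres with prescribed local monodromy.

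Jordan quantized these varieties by applying quantum Hamiltonian reduction to an algebra of $q$-difference operators (\cite{Jor14}). We denote the resulting algebra by $\cA_{q}(Q, d, \xi)$, where $Q$ is a quiver, $d$ is a dimension vector, and $\xi$ is the value of the moment map. The construction is closely related to double affine Hecke algebras (\cite{VV10, GJV23, Wen23}). At roots of unity of odd order, it gives Azumaya algebras on the stable locus of the classical variety (\cite{GJS19}).

To regard $\cA_{q}(Q, d, \xi)$ as a deformation, one has to know that it is flat in $q$. For ordinary quiver varieties with flat moment map, the analogous statement follows from a filtration (\cite{Hol99}). This argument does not carry over, because the multiplicative moment map is not homogeneous. Jordan proved flatness over the formal power series ring in $\log q$ (\cite[Section 9]{Jor14}). Flatness over $\CC[q^{\pm 1}]$ is recorded as unsettled in \cite[Section 1.2]{GJS19}.

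We solve this problem here. Let $I$ be the vertex set of $Q$, and let $e^{-}$ and $e^{+}$ be the two ends of an edge $e$. Fix $d \in \ZZ_{>0}^{I}$. For $\beta \in \NN^{I}$, set
\[
	p(\beta) := 1 - \sum_{v}\beta_{v}^{2} + \sum_{e}\beta_{e^{-}}\beta_{e^{+}}, \qquad N := \sum_{e} d_{e^{-}}d_{e^{+}}, \qquad \xi^{d} := \prod_{v}\xi_{v}^{d_{v}}.
\]
We call $d$ \emph{flat} if $p(d) \ge \sum_{i} p(\beta^{i})$ whenever $d$ is a sum of two or more nonzero vectors $\beta^{i} \in \NN^{I}$. We call it \emph{strictly flat} if all of these inequalities are strict.

\begin{theorem}[Theorems \ref{thm:classical} and \ref{thm:main}]\label{thm:intro}
Let $\xi_{v}$, $v \in I$, be units of $\CC[q^{\pm 1}]$ such that $\xi^{d} = q^{2N}$.
\begin{enumerate}
\item The multiplicative moment map $\mu$ is flat if and only if $d$ is flat. In this case, $\cA_{q}(Q, d, \xi)$ is flat over $\CC[q^{\pm 1}]$.
\item If $d$ is strictly flat, then every fiber of $\mu$ is nonempty and irreducible, and $\cA_{q}(Q, d, \xi)$ is a domain and a free $\CC[q^{\pm 1}]$-module.
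\end{enumerate}
\end{theorem}

The condition on $\xi$ is forced, since $\xi^{d} - q^{2N}$ annihilates the algebra. The hypothesis in (1) cannot be weakened to flatness of $\mu$ along the fiber being quantized. In Example \ref{ex:torsion}, $\mu$ is smooth along this fiber and the quantization has torsion.

The strategy comes from the computation of the Roger-Yang skein algebra of a punctured sphere by Azad, Chen, Dreyer, Horowitz, and Moon (\cite[Section 5]{ACDHM21}). They rule out a kernel at $q = 1$ by comparing dimensions on an irreducible variety. Then they return to generic $q$ by dividing by $q^{\frac{1}{2}} - 1$ until the process stops. We have to modify both steps.

First, the value $q = 1$ says nothing about torsion at other values. So we compare dimensions at every root of unity and in every characteristic. There the algebra of difference operators is finite over a central subalgebra, and the obstructions to flatness vanish because their supports are too small. All remaining values of $q$ become roots of unity over finite fields. Second, the division process stops in \cite{ACDHM21} because multicurves form a basis. We have no such basis, and we deduce the termination from the irreducibility of the fibers of $\mu$. We prove this irreducibility by counting points.

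\begin{remark}
The two conditions on $d$ are due to Crawley-Boevey. Flat vectors are those for which the additive moment map is flat, and strictly flat vectors are the dimension vectors of simple modules over the preprojective algebra (\cite[Theorems 1.1, 1.2, 5.6]{CB01}). Apart from three explicit families, every vector in the fundamental region is strictly flat (\cite[Theorem 8.1]{CB01}). For strictly flat $d$, the dimension of a nonempty central fiber of $\mu$ was found in \cite{CBS06}. Connectedness of generic character varieties was proved in \cite{HLRV13}, also by counting points. We know of no earlier proof of irreducibility for general quivers.
\end{remark}

\begin{remark}
The study of a quantum Hamiltonian reduction through a large center goes back to \cite{BFG06, VV10, GJS19}. Reduction modulo a prime is applied to additive reductions in \cite{Tik20}. For roots of unity of odd order in $\CC$, the central subalgebra in Section \ref{sec:center} and its compatibility with the moment map are due to \cite{GJS19}. We need all orders and integral coefficients, so we give a different proof.
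\end{remark}

\section{The quantized multiplicative quiver variety}\label{sec:def}

In this section, we recall the classical and quantum constructions, and we check that the latter is defined over the integers.

\begin{definition}\label{def:classical}
Let $G := \prod_{v}\GL_{d_{v}}$ and $\gamma := \dim G$. Let $G' \subset G$ be the kernel of the product of the determinants. Let $\cX$ be the scheme of tuples $(X_{e}, Y_{e})$, where $X_{e}$ is a $d_{e^{-}} \times d_{e^{+}}$ matrix, $Y_{e}$ is a $d_{e^{+}} \times d_{e^{-}}$ matrix, and $1 + X_{e}Y_{e}$ is invertible. Each edge $e$ has two half-edges $h$. We set $g_{h} := (1 + X_{e}Y_{e})^{-1}$ for the one at $e^{-}$, and $g_{h} := 1 + Y_{e}X_{e}$ for the one at $e^{+}$. Order the half-edges at each vertex. The \emph{moment map} is
\[
	\mu : \cX \to G', \qquad \mu_{v} := \prod_{h \text{ at } v} g_{h}.
\]
For a central $\xi \in G'$, the \emph{multiplicative quiver variety} is $\mu^{-1}(\xi)/\!/G$.
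\end{definition}

Both $\cX$ and $G'$ are smooth over $\ZZ$. The difference of their dimensions is $2N - \gamma + 1 = N + p(d)$.

Let $R$ be a commutative ring with a unit $t$, which will play the role of $q^{2}$. Set $t_{ij} := 1$ for $i < j$ and $t_{ij} := t$ for $i \ge j$. For $V = R^{n}$, define two operators on $V \otimes V$ in terms of matrix units by
\[
	T := \sum_{i, j} t_{ij}\,\mathsf{e}_{ij} \otimes \mathsf{e}_{ji} + (t-1)\sum_{i < j}\mathsf{e}_{ii} \otimes \mathsf{e}_{jj}, \qquad \overline{T} := T_{21}.
\]
The operator $T$ satisfies the braid relation and $tT^{-1} = T - (t-1)$. For a matrix $A$, we write $A_{1} = A \otimes 1$ and $A_{2} = 1 \otimes A$.

Let $H_{n}^{+}$ be the bialgebra generated by the entries of $A = (a_{ij})$ with the relation $TA_{1}A_{2} = A_{1}A_{2}T$. Its ordered monomials form a basis. Inverting the quantum determinant $\det$, we obtain the quantum group $H_{n}$ of Dipper and Donkin (\cite{DD91}). It has a coquasitriangular form $\cR$, which defines a braiding $T_{W, W'}$ of comodules with $T_{V, V} = T$. The braiding is \emph{triangular}. This means that on a product of weight vectors, it is the flip times a power of $t$, plus terms in which the two weights are shifted by $\alpha$ and $-\alpha$ for a nonzero sum $\alpha$ of positive roots.

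The \emph{reflection equation algebra} $B_{n}$ is the coalgebra $H_{n}$ with a new product (\cite[Section 7.4]{Maj95}). If $L^{W}$ is the matrix of coefficients of a comodule $W$, then this product is determined by
\begin{equation}\label{eqn:fusion}
	L^{W' \otimes W} = L_{1}^{W'}\,T_{W, W'}\,L_{1}^{W}\,T_{W, W'}^{-1}.
\end{equation}
Set $L = (l_{ij}) := L^{V}$. With the coaction $L \mapsto ALA^{-1}$, $B_{n}$ is a Hopf algebra in the braided category of comodules. The entries of $L$ satisfy $TL_{1}TL_{1} = L_{1}TL_{1}T$. They generate a graded subalgebra $B_{n}^{+}$, whose underlying module is $H_{n}^{+}$. By \eqref{eqn:fusion} and the bijectivity of the antipode, $B_{n}$ is also generated by $\det$ and the entries of $L^{-1}$.

\begin{definition}\label{def:edge}
The \emph{edge algebra} $E = E_{m, n}$ is generated by the entries of an $m \times n$ matrix $X = (x_{ia})$ and an $n \times m$ matrix $Y = (y_{ai})$, with the relations
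\begin{gather*}
	TX_{1}X_{2} = X_{1}X_{2}\overline{T}, \qquad TY_{1}Y_{2} = Y_{1}Y_{2}\overline{T},\\
	t\,Y_{2}\overline{T}^{-1}X_{2} = X_{1}TY_{1} + t - 1.
\end{gather*}
It is a comodule algebra over $H_{m} \otimes H_{n}$ by $X \mapsto AXA'^{-1}$ and $Y \mapsto A'YA^{-1}$.
\end{definition}

Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. In terms of entries, the first relation is
\begin{equation}\label{eqn:xx}
	t_{ij}x_{jk}x_{il} - t_{kl}x_{il}x_{jk} = (t-1)([k > l] - [i < j])\,x_{ik}x_{jl}.
\end{equation}
The second is the same formula for $y$, and the third is
\begin{multline}\label{eqn:xy}
	t_{ji}y_{aj}x_{ib} - (t-1)\delta_{ij}\sum_{k \ge i}y_{ak}x_{kb}\\
	= t_{ba}x_{ib}y_{aj} + (t-1)\delta_{ab}\Big(\delta_{ij} + \sum_{c < a}x_{ic}y_{cj}\Big).
\end{multline}

Set $g := 1 + YX$ and $\bar{g} := 1 + XY$. Definition \ref{def:edge} gives
\[
	X_{1}Tg_{1}T = t\,g_{2}X_{1}, \qquad Tg_{1}TY_{1} = t\,Y_{1}g_{2}.
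\]
Hence $g$ satisfies the reflection equation, and its entries commute with those of $\bar{g}$. Exchanging $X, T, t$ with $Y, T^{-1}, t^{-1}$ gives the analogous identities for $\bar{g}$. Let $\Delta \in E$ be obtained from $\det \in B_{n}$ by substituting $g$ for $L$. Let $\bar{\Delta} \in E$ be obtained from $\det^{-1} \in B_{m}$ by substituting $\bar{g}$ for $L^{-1}$. We quote the following facts in our normalization (see Remark \ref{rem:normalization}).

\begin{theorem}[\protect{\cite{Jor14}, \cite[Section 5]{GJS19}}]\label{thm:Jordan}
Let $R = \CC(q)$ and $t = q^{2}$.
\begin{enumerate}
\item The ordered monomials in the generators form a basis of $E$.
\item The element $\Delta$ is invariant, and $\Delta x_{ia} = t x_{ia}\Delta$, $\Delta y_{ai} = t^{-1}y_{ai}\Delta$. The same holds for $\bar{\Delta}$.
\item There is an equivariant algebra homomorphism from $B_{m} \otimes B_{n}$ to $E^{\circ} := E[\Delta^{-1}, \bar{\Delta}^{-1}]$ which sends the two matrices $L$ to $\bar{g}^{-1}$ and $g$.
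\end{enumerate}
\end{theorem}

\begin{example}\label{ex:corner}
Two corner entries of $g$ and $\bar{g}$ are easy to handle. Set
\[
	z_{a} := 1 + \sum_{c \le a}x_{mc}y_{cm}, \qquad w_{i} := 1 + \sum_{k \ge i}y_{1k}x_{k1}.
\]
Then $z_{0} = w_{m+1} = 1$, $z_{n} = \bar{g}_{mm}$, and $w_{1} = g_{11}$. By \eqref{eqn:xy},
\begin{equation}\label{eqn:corner}
\begin{aligned}
	y_{am}x_{ma} &= tx_{ma}y_{am} + (t-1)z_{a-1}, & z_{a} &= z_{a-1} + x_{ma}y_{am},\\
	y_{1i}x_{i1} &= tx_{i1}y_{1i} + (t-1)w_{i+1}, & w_{i} &= t(w_{i+1} + x_{i1}y_{1i}).
\end{aligned}
\end{equation}
For $c < a$, we have $x_{ma}x_{mc} = tx_{mc}x_{ma}$ and $y_{cm}x_{ma} = tx_{ma}y_{cm}$, while $y_{am}$ commutes with $x_{mc}$ and $y_{cm}$. So $z_{a-1}$ commutes with $x_{ma}$ and $y_{am}$. In the same way, $w_{i+1}$ commutes with $x_{i1}$ and $y_{1i}$.
\end{example}

Suppose that each generator of an algebra has a positive integer degree. We say that the generators \emph{almost commute} if for any two of them $u, u'$, some $uu' - t^{k}u'u$ is a linear combination of words of length at most two and of degree less than $\deg u + \deg u'$. Then the ordered monomials span the algebra.

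\begin{lemma}\label{lem:integral}
The generators of $E$ almost commute for $\deg x_{ia} = \deg y_{ai} = a(m+1-i)$. Theorem \ref{thm:Jordan} holds for every $R$ and $t$, and $\Delta = t^{mn}\bar{\Delta}$.
\end{lemma}

\begin{proof}
In \eqref{eqn:xx}, if $i = j$ or $k = l$, then the two generators commute up to a power of $t$. Otherwise, the right hand side is zero unless $(j-i)(l-k) > 0$, and its degree is smaller by this number. In \eqref{eqn:xy}, the total coefficient of $y_{aj}x_{ib}$ is a power of $t$. The other terms of the two sums have smaller degree, because the degree decreases in $i$ and increases in $a$. This proves the first statement.

So the ordered monomials span $E$ over $\ZZ[t^{\pm 1}]$, and they are independent by Theorem \ref{thm:Jordan}. Thus $E$ embeds in its scalar extension to $\CC(q)$, and the map in (3) sends the generators of $B_{m}$ and $B_{n}$ into $E^{\circ}$. The theorem follows for $\ZZ[t^{\pm 1}]$, and for every $R$ by base change.

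For the last statement, take $R = \ZZ[t^{\pm 1}]$ and consider the module $E/\sum Ey_{ai}$. It is free on the ordered monomials in the $x_{ia}$. The operators $y_{ai}/(t-1)$ preserve it, and they reduce to $\partial/\partial x_{ia}$ modulo $t-1$ by \eqref{eqn:xy}. Any nonzero element of $E$, multiplied by a suitable integer power of $t-1$, therefore reduces to a nonzero differential operator on $\ZZ[x_{ia}]$. So the module is faithful. On the vector $1$, the matrix $\bar{g}$ acts as the identity. By equivariance $g$ acts on it as a scalar matrix, which is $t^{m}$ by \eqref{eqn:corner}. Hence $\Delta - t^{mn}\bar{\Delta}$ kills $1$. By (2) it kills the whole module, so it is zero.
\end{proof}

\begin{definition}\label{def:reduction}
The algebra $\bigotimes_{e}E^{\circ}_{d_{e^{-}}, d_{e^{+}}}$ has one coaction for each half-edge. Its \emph{fusion} $D$ is the same $R$-module, with the diagonal coaction of $H := \bigotimes_{v}H_{d_{v}}$ and a new product $*$. To compute $u * u'$, we apply the braiding between the coaction $h$ on $u$ and the coaction $h'$ on $u'$ for all half-edges $h > h'$ at a common vertex, and then multiply. The iterated coproducts and the maps in Theorem \ref{thm:Jordan} give an algebra homomorphism
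\[
	\hat{\mu} : B := \bigotimes_{v}B_{d_{v}} \to D, \qquad \hat{\mu}(L_{v}) = \prod_{h \text{ at } v}g_{h}.
\]
For units $\xi_{v} \in R$, let $J$ be the left ideal generated by the entries of the matrices $\hat{\mu}(L_{v}) - \xi_{v}$, and set $M := D/J$. We write $D_{R}$ and $M_{R}$ when the ring matters. For $R = \CC[q^{\pm 1}]$ and $t = q^{2}$, the \emph{quantized multiplicative quiver variety} $\cA_{q}(Q, d, \xi)$ is the module of $H$-invariants in $M$.
\end{definition}

By the quantum moment map equation (\cite{Jor14}, and \cite{Saf21} for its compatibility with fusion), $J$ kills the invariants of $M$. In this way, $\cA_{q}(Q, d, \xi)$ is a subalgebra of $\mathrm{End}_{D}(M)^{\mathrm{op}}$. If $t = 1$, then $D = R[\cX]$ and $M = R[\mu^{-1}(\xi)]$. Since $\det$ is group-like, Lemma \ref{lem:integral} gives
\begin{equation}\label{eqn:det}
	\hat{\mu}\Big(\prod_{v}\det\nolimits_{v}\Big) = t^{N}.
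\end{equation}
Thus $\xi^{d} - t^{N}$ annihilates $M$. \emph{From now on, we assume that $\xi^{d} = t^{N}$.}

\begin{remark}\label{rem:normalization}
Jordan's conventions differ from ours in three ways.
\begin{enumerate}
\item He takes $t_{ij} = q$ for $i \ne j$. This is a twist by a bicharacter of the weight lattice, that is, a braided equivalence which is the identity on underlying modules. It preserves $M$ as a module, and its invariants as an algebra.
\item His braiding is $q^{-1}T$. This does not change $B$ or $E$. It twists $D$ by a bicharacter of the grading by $\ZZ^{\{\text{edges}\}}$ in which $X_{e}$ and $Y_{e}$ have degrees $e$ and $-e$. The image of $\hat{\mu}$ has degree zero, so $J$ and $M$ are unchanged. Such a twist also preserves domains.
\item His generators are $X$ and $Y/(q - q^{-1})$. This matters only at $q = \pm 1$, and our scaling is the one that gives $\cX$ at $q = 1$.
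\end{enumerate}
Thus Theorem \ref{thm:intro} applies to his algebra. At a loop, we quantize the space of \cite{CBS06}. We do not discuss the variant in \cite{Jor14} which places $\GL_{n} \times \GL_{n}$ on a loop.
\end{remark}

\section{Generators}\label{sec:generators}

In this section, we show that $D$ and $B^{+} := \bigotimes_{v}B_{d_{v}}^{+}$ have almost commuting generators, and we construct a finite complex which computes $M$. A \emph{quantum affine space} is an algebra presented by finitely many generators which commute up to powers of $t$.

\begin{proposition}\label{prop:filtration}
The algebra $D$ has finitely many generators which almost commute. The algebra $B^{+}$ has a filtration whose associated graded algebra is a quantum affine space on $\gamma$ generators of positive degree.
\end{proposition}

\begin{proof}
For a half-edge $h$, let $\mathrm{ht}_{h}$ be the weight for the coaction $h$, followed by an integral linear form which is $1$ on every simple root. Set $\phi := \sum_{h}c_{h}\mathrm{ht}_{h}$, where the integers $c_{h}$ are strictly monotone along the half-edges at each vertex. The relations of the edge algebras are homogeneous for $\phi$. For one of the two directions of monotonicity, triangularity shows that $u * u'$ is a power of $t$ times $uu'$, plus terms on which $\phi$ is smaller by at least the least gap between the $c_{h}$.

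The span of the words of bounded length in the entries of the $X_{e}$ and $Y_{e}$ is a finitely generated subcomodule. By induction on $\phi$, it is also spanned by the corresponding $*$-words. So these entries and the $\Delta_{e}^{-1}$ generate $D$. Choose the gaps larger than twice every degree in Lemma \ref{lem:integral}, and add $\phi$ and a large constant to those degrees. Then the entries almost commute for $*$. The elements $\Delta_{e}^{-1}$ are invariant, so they still commute with all generators up to powers of $t$.

For $B_{n}^{+}$, the entries of $\Gamma := L_{1}TL_{1}$ are
\[
	\Gamma^{ia}_{jb} = t_{ba}l_{ib}l_{aj} + (t-1)\delta_{ab}\sum_{c < a}l_{ic}l_{cj},
\]
and the reflection equation reads
\[
	t_{ia}\Gamma^{ai}_{jb} - t_{bj}\Gamma^{ia}_{bj} = (t-1)([j < b] - [i < a])\Gamma^{ia}_{jb}.
\]
Set $\deg l_{ij} := (n+1)(i+j) - ij$. This increases in both indices, so the sums over $c$ are lower terms. The remaining terms behave as in \eqref{eqn:xx}. Thus the $l_{ij}$ almost commute. The ordered monomials of each length span a free module whose rank is their number, so they form a basis.
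\end{proof}

\begin{lemma}[Generic freeness]\label{lem:generic}
Let $R$ be a Noetherian domain. Then $D$ and $D[s^{\pm 1}]$, where $s$ is a central variable, are Noetherian. For a finitely generated module $U$ over either one, there is a nonzero $f \in R$ such that $U[f^{-1}]$ is free over $R[f^{-1}]$.
\end{lemma}

\begin{proof}
This is the usual argument. By Proposition \ref{prop:filtration}, the associated graded algebra is a quotient of a quantum affine space, so it is Noetherian. Passing to $\mathrm{gr}\, U$ and then to its cyclic subquotients, we may assume that $U$ is the quotient of a quantum affine space by a graded left ideal. Fix a monomial order. By Dickson's lemma, every leading monomial of the ideal is divisible by the leading monomial of one of finitely many homogeneous elements of the ideal. After we invert their leading coefficients, the remaining monomials form a basis of $U$.
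\end{proof}

Let $\chi_{\xi} : B^{+} \to R$ be the character $L_{v} \mapsto \xi_{v}$. The trivial module of a quantum affine space on $\gamma$ generators has a Koszul resolution of length $\gamma$. By Proposition \ref{prop:filtration} and \cite[Theorem 7.6.17]{MR01}, it lifts to a resolution $P_{\bullet}$ of $\chi_{\xi}$ of length $\gamma$ by free $B^{+}$-modules of finite rank. We choose it once over $\ZZ[t^{\pm 1}, \xi_{v}^{\pm 1}]/(\xi^{d} - t^{N})$. It splits over this ring, so it remains a resolution after any base change.

\begin{definition}\label{def:complex}
Fix a vertex $o$, and set $\widetilde{D} := D[s^{\pm 1}]$. Define $\tilde{\mu} : B^{+} \to \widetilde{D}$ by $\tilde{\mu}(L_{o}) = s\hat{\mu}(L_{o})$ and $\tilde{\mu}(L_{v}) = \hat{\mu}(L_{v})$ for $v \ne o$. Set
\[
	K = K_{R} := \widetilde{D} \otimes_{B^{+}}P_{\bullet}.
\]
\end{definition}

The variable $s$ compensates for the relation \eqref{eqn:det}. The terms of $K$ are flat over $R$, since $D$ is a direct limit of free modules.

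\begin{lemma}\label{lem:summand}
If $d_{o}$ is invertible in $R$, then $M = H_{0}(K)/(s-1)$ is a direct summand of $H_{0}(K)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:det}, the central element $s^{d_{o}}t^{N} - \xi^{d} = t^{N}(s^{d_{o}} - 1)$ kills $H_{0}(K)$. The factors $s-1$ and $1 + s + \cdots + s^{d_{o}-1}$ generate the unit ideal.
\end{proof}

\section{Central elements}\label{sec:center}

In this section, we assume that $\Phi_{\ell}(t) = 0$ in $R$, where $\Phi_{\ell}$ is the cyclotomic polynomial of any order $\ell \ge 1$. We find a copy of the classical moment map in the center of $D$. Define
\[
	\bX := (x_{ia}^{\ell}), \qquad \bY := \big((-1)^{\ell-1}y_{ai}^{\ell}\big), \qquad \bL := (a_{ij}^{\ell}).
\]
The powers are taken in $E$ and $H_{n}^{+}$, and we regard $\bL$ as a matrix over $B_{n}^{+}$.

\begin{proposition}\label{prop:Frobenius}
\begin{enumerate}
\item The entries of $\bL_{v}$ are central in $B^{+}$, and $\chi_{\xi}(\bL_{v}) = \xi_{v}^{\ell}$.
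\item The matrices $\bX_{e}$ and $\bY_{e}$ identify $R[\cX]$ with a central subalgebra of $D$, over which $D$ is free of finite rank.
\item We have $\hat{\mu}(\bL_{v}) = \mu_{v}(\bX, \bY)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All identities below lie in flat modules over $\ZZ[t]/(\Phi_{\ell})$. So we may check them over its field of fractions.

\textsf{Step 1.} The quantum group.

The $a_{ij}^{\ell}$ and $\det^{-\ell}$ generate a central Hopf subalgebra $H^{0}$ of $H_{n}$. It is the coordinate ring of the classical group $\GL_{n}$, and its determinant is $\det^{\ell}$. This is the Frobenius morphism of \cite{DD91}, which exists for both parities of $\ell$.

Pairing with the matrix $A$ through either variable of $\cR$ gives an action of $H_{n}$ on $V$. Here $a_{ii}$ acts diagonally by powers of $t$. For $i \ne j$, $a_{ij}$ acts by zero or by $t-1$ times an off-diagonal matrix unit. So $a_{ij}^{\ell}$ acts as $\delta_{ij}$. By multiplicativity, $\cR$ is the counit on $H^{0} \otimes H_{n}$ and on $H_{n} \otimes H^{0}$. In other words, the braiding of an $H^{0}$-comodule with any comodule is the flip. By \eqref{eqn:fusion}, multiplication by an element of $H^{0}$ is the same in $B_{n}$ and in $H_{n}$. This proves (1).

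\textsf{Step 2.} Centrality.

The summands of $\sum_{j}a_{ij} \otimes x_{jb}$ commute up to the factor $t_{jk}t_{kj} = t$. By the quantum binomial theorem, the $\ell$-th power of the sum is $\sum_{j}a_{ij}^{\ell} \otimes x_{jb}^{\ell}$. The same calculation applies to the other coaction and to $Y$. Thus the entries of $\bX$ and $\bY$ span the usual matrix representations of $\GL_{m} \times \GL_{n}$, which are irreducible.

Let $W$ be one of these two spans, and let $W'$ be the span of the $x_{ia}$ or of the $y_{ai}$. Since $H^{0}$ is central, the commutator $W \otimes W' \to E$ is equivariant. So the elements of $W$ which commute with $W'$ form a subcomodule, and it suffices to find a nonzero one. By \eqref{eqn:xx}, $x_{11}$ commutes with every $x_{ia}$ up to a power of $t$, and likewise for $y_{11}$ and the $y_{ai}$. By \eqref{eqn:xy}, the same is true for $x_{m1}$ and the $y_{ai}$, and for $y_{1m}$ and the $x_{ia}$, with the one exception
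\[
	y_{1m}x_{m1} = tx_{m1}y_{1m} + t - 1.
\]
In each case, including the exception, the $\ell$-th power commutes with the other generator. Hence the entries of $\bX$ and $\bY$ are central in $E$. By Lemma \ref{lem:integral}, $E$ is free of rank $\ell^{2mn}$ over the polynomial ring that they generate.

\textsf{Step 3.} Corner entries.

Suppose that $yx = txy + (t-1)c$, where $c$ commutes with $x$ and $y$. For $z := c + xy$, we have $zx = txz$. Therefore
\[
	x^{\ell}y^{\ell} = \prod_{j=0}^{\ell-1}(t^{-j}z - c) = (-1)^{\ell}(c^{\ell} - z^{\ell}).
\]
Applying this repeatedly to \eqref{eqn:corner}, we get
\begin{equation}\label{eqn:cornerpower}
	g_{11}^{\ell} = (1 + \bY\bX)_{11}, \qquad \bar{g}_{mm}^{\ell} = (1 + \bX\bY)_{mm}.
\end{equation}

The only nonzero entry in column $(i, 1)$ of $T$ lies in row $(1, i)$. So \eqref{eqn:fusion}, with $W' = V$ and $W = V^{\otimes(k-1)}$, shows by induction that the diagonal entry of $L^{V^{\otimes k}}$ at $(1, \cdots, 1)$ is $l_{11}^{k}$. Similarly, for $V = R^{m}$, the only nonzero entry in row $(i, m)$ of $T^{-1}$ lies in column $(m, i)$. So the inverse of \eqref{eqn:fusion} shows that the diagonal entry of $(L^{V^{\otimes k}})^{-1}$ at $(m, \cdots, m)$ is $((L^{-1})_{mm})^{k}$. The inverse of a coefficient matrix is obtained by applying the antipode to each entry. Taking $k = \ell$, we obtain
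\begin{equation}\label{eqn:cornerL}
	\bL_{11} = l_{11}^{\ell} \ \text{ in } B_{n}, \qquad (\bL^{-1})_{mm} = ((L^{-1})_{mm})^{\ell} \ \text{ in } B_{m}.
\end{equation}

\textsf{Step 4.} The moment map.

The image of $\bL$ under $B_{n} \to E^{\circ}$ and the matrix $1 + \bY\bX$ both transform by conjugation under the classical group $\GL_{n}$. By \eqref{eqn:cornerpower} and \eqref{eqn:cornerL}, they have the same $(1, 1)$ entry. The conjugates of $\mathsf{e}_{11}$ span all matrices, so the two matrices are equal. In the same way, $B_{m} \to E^{\circ}$ sends $\bL^{-1}$ to $1 + \bX\bY$. Taking determinants gives $\Delta^{\ell} = \det(1 + \bY\bX)$. This proves (2) before fusion. By Step 1, fusion does not change multiplication by $R[\cX]$, so (2) holds for $D$. Finally, $\bL$ has the matrix coproduct, which gives (3).
\end{proof}

\section{Fibers of $\mu$}\label{sec:classical}

In this section, we prove the classical part of Theorem \ref{thm:intro}. We need it in every characteristic. The count below is a multiplicative analogue of Hausel's Fourier transform for quiver varieties (\cite{Hau10}).

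\begin{theorem}\label{thm:classical}
Over any algebraically closed field, $\mu : \cX \to G'$ is flat if and only if $d$ is flat. In this case, every nonempty fiber has pure dimension $2N - \gamma + 1$. If $d$ is strictly flat, then every fiber is nonempty and irreducible.
\end{theorem}

Let $\FF$ be a field with $r$ elements. We write $f \ll f'$ if $f \le Cf'$ for a constant $C$ depending only on $Q$ and $d$, and $f \asymp f'$ if this holds in both directions.

We recall the characters of $\GL_{n}(\FF)$ (\cite[Chapter IV]{Mac95}, \cite[Section 9]{Zel81}). For a cuspidal character $\rho$ of $\GL_{j}(\FF)$, set $|\rho| := j$. There are at most $r^{j}$ of them. The irreducible characters $\chi_{\lambda}$ of $\GL_{n}(\FF)$ are indexed by the functions $\lambda$ from cuspidal characters to partitions with $\sum_{\rho}|\rho||\lambda(\rho)| = n$. We let linear characters correspond to partitions with one row. Set
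\[
	\langle \lambda, \lambda'\rangle := \sum_{\rho}|\rho|\sum_{i}\lambda(\rho)_{i}\lambda'(\rho)_{i}, \qquad \|\lambda\|^{2} := \langle \lambda, \lambda\rangle.
\]
The hook formula gives
\begin{equation}\label{eqn:degree}
	\chi_{\lambda}(1) \asymp r^{(n^{2} - \|\lambda\|^{2})/2}.
\end{equation}
The Harish-Chandra restriction of $\chi_{\lambda}$ to $\GL_{j}(\FF) \times \GL_{n-j}(\FF)$, along either unipotent radical, is $\sum c^{\lambda}_{\nu\kappa}\,\chi_{\nu} \boxtimes \chi_{\kappa}$. Here $c^{\lambda}_{\nu\kappa}$ is the product over $\rho$ of the Littlewood-Richardson coefficients.

For characters $\chi_{\lambda}$ of $\GL_{m}(\FF)$ and $\chi_{\lambda'}$ of $\GL_{n}(\FF)$, define
\[
	\omega(\lambda, \lambda') := \frac{1}{\chi_{\lambda}(1)\chi_{\lambda'}(1)}\sum_{X, Y}\overline{\chi_{\lambda}(1 + XY)}\,\chi_{\lambda'}(1 + YX),
\]
where the sum is over the pairs such that $1 + XY$ is invertible. Proposition \ref{prop:edge} below states that
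\begin{equation}\label{eqn:edgebound}
	0 \le \omega(\lambda, \lambda') \ll r^{mn + \langle \lambda, \lambda'\rangle},
\end{equation}
with $\asymp$ if every partition involved has at most one row. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
For each edge, the distribution of the pair $((1 + XY)^{-1}, 1 + YX)$ is invariant under conjugation in each factor separately. So it is a sum of tensor products of central elements of the two group algebras. This is also true for a loop. Hence the distribution of $\mu$ is central in the group algebra of $G(\FF)$. For $u \in G'(\FF)$, Fourier inversion gives
\begin{equation}\label{eqn:count}
	|\mu^{-1}(u)(\FF)| = \frac{1}{|G(\FF)|}\sum_{\chi}\chi(1)\overline{\chi(u)}\prod_{e}\omega(\lambda_{e^{-}}, \lambda_{e^{+}}),
\end{equation}
where $\chi = \boxtimes_{v}\chi_{\lambda_{v}}$ runs over the irreducible characters.

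For such a $\chi$, consider the nonzero vectors $\beta^{\rho, i} := (\lambda_{v}(\rho)_{i})_{v \in I}$. They form a decomposition $d = \sum_{\rho, i}|\rho|\beta^{\rho, i}$. By \eqref{eqn:degree}, \eqref{eqn:edgebound}, and $|\chi(u)| \le \chi(1)$, the contribution of $\chi$ to \eqref{eqn:count} has absolute value
\[
	\ll r^{N + \sum_{\rho, i}|\rho|(p(\beta^{\rho, i}) - 1)}.
\]
The \emph{type} of $\chi$ is the multiset of pairs $(|\rho|, (\lambda_{v}(\rho))_{v})$ over those $\rho$ which occur in $\chi$. The number of types is bounded independently of $r$, and a type contains at most $r^{\sum_{\rho}|\rho|}$ characters. So a whole type contributes
\begin{equation}\label{eqn:type}
	\ll r^{N + \sum_{\rho, i}|\rho|p(\beta^{\rho, i})}.
\end{equation}

If $d$ is flat, then $|\mu^{-1}(u)(\FF)| \ll r^{N + p(d)}$. If $d$ is strictly flat, the exponent in \eqref{eqn:type} is smaller than $N + p(d)$, except for the $r-1$ characters which factor through the product of the determinants. Each of these contributes $|\cX(\FF)|/|G(\FF)|$. Hence in this case,
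\[
	|\mu^{-1}(u)(\FF)| = r^{N + p(d)}(1 + O(r^{-1})).
\]
Every component of a fiber has dimension at least $2N - \gamma + 1 = N + p(d)$. Applying the Lang-Weil estimate (\cite{LW54}) over the finite extensions of $\FF$, we obtain the statements on dimension and geometric irreducibility at every closed point of the $\ZZ$-scheme $G'$. These conditions are constructible (\cite[Section 9]{EGA}), so they hold at every point. A morphism of smooth varieties whose nonempty fibers have the expected dimension is flat.

Conversely, take a decomposition $d = \beta^{1} + \cdots + \beta^{k}$. For $u = 1$, all terms of \eqref{eqn:count} are nonnegative. For distinct characters $\rho_{1}, \cdots, \rho_{k}$ of $\FF^{\times}$, let $\lambda_{v}(\rho_{i})$ be a single row of length $\beta^{i}_{v}$. For large $r$, these characters together contribute $\asymp r^{N + \sum p(\beta^{i})}$. So $\dim \mu^{-1}(1) \ge N + \sum p(\beta^{i})$ in every positive characteristic, and in characteristic zero by constructibility. If $\mu$ is flat, this gives $p(d) \ge \sum p(\beta^{i})$.
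\end{proof}

\begin{proposition}\label{prop:edge}
The estimate \eqref{eqn:edgebound} holds. It holds with $\asymp$ if every $\lambda(\rho)$ and $\lambda'(\rho)$ has at most one row.
\end{proposition}

\begin{proof}
The sum over $Y$ depends only on the rank $j$ of $X$, so take $X = \left(\begin{smallmatrix} 1_{j} & 0\\ 0 & 0\end{smallmatrix}\right)$. Write $Y$ in blocks $Y_{11}, Y_{12}, Y_{21}, Y_{22}$, and set $u := 1 + Y_{11} \in \GL_{j}(\FF)$. Then
\[
	1 + XY = \begin{pmatrix} u & Y_{12}\\ 0 & 1\end{pmatrix}, \qquad 1 + YX = \begin{pmatrix} u & 0\\ Y_{21} & 1\end{pmatrix}.
\]
The blocks $Y_{12}$, $Y_{21}$, $Y_{22}$ have $mn - j^{2}$ entries in total. Averaging over them produces the two Harish-Chandra restrictions, evaluated at $(u, 1)$. By orthogonality in $\GL_{j}(\FF)$, the sum over $Y$ is
\[
	r^{mn - j^{2}}\,|\GL_{j}(\FF)|\sum_{\nu, \kappa, \kappa'}c^{\lambda}_{\nu\kappa}\,c^{\lambda'}_{\nu\kappa'}\,\chi_{\kappa}(1)\chi_{\kappa'}(1).
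\]
All terms are nonnegative. The coefficients and the number of nonzero terms are bounded independently of $r$.

The number of matrices $X$ of rank $j$ is $\asymp r^{j(m+n-j)}$, and
\[
	2j(m+n-j) + (m-j)^{2} - m^{2} + (n-j)^{2} - n^{2} = 0.
\]
So by \eqref{eqn:degree}, a nonzero term contributes $\asymp r^{mn + \theta}$ to $\omega(\lambda, \lambda')$, where
\[
	2\theta = \|\lambda\|^{2} - \|\kappa\|^{2} + \|\lambda'\|^{2} - \|\kappa'\|^{2}.
\]
If $c^{\lambda}_{\nu\kappa} \ne 0$, then $\lambda(\rho) - \nu(\rho)$ is a weight of the Schur module with highest weight $\kappa(\rho)$. Hence its entries are nonnegative, and $\|\kappa\|^{2} \ge \|\lambda - \nu\|^{2}$. The same holds for $\lambda'$. Therefore
\[
	\theta \le \langle \lambda, \lambda'\rangle - \langle \lambda - \nu, \lambda' - \nu\rangle \le \langle \lambda, \lambda'\rangle.
\]
In the one-row case, equality holds for $\nu = \min(\lambda, \lambda')$, $\kappa = \lambda - \nu$, and $\kappa' = \lambda' - \nu$.
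\end{proof}

\section{Flatness of $\cA_{q}(Q, d, \xi)$}\label{sec:quantum}

We can now prove the quantum part of Theorem \ref{thm:intro}, for the whole module $M$.

\begin{theorem}\label{thm:main}
Let $R = \CC[q^{\pm 1}]$ and $t = q^{2}$. If $d$ is flat, then $M$ and $\cA_{q}(Q, d, \xi)$ are flat over $R$. If $d$ is strictly flat, then both are free over $R$, and $\cA_{q}(Q, d, \xi)$ is a domain.
\end{theorem}

\begin{proof}
The flatness of $M$ is a special case of Proposition \ref{prop:flat} below. Over a principal ideal domain, flatness and freeness pass to submodules, and so to $\cA_{q}(Q, d, \xi)$.

Suppose that $d$ is strictly flat. By Lemma \ref{lem:generic}, $M[f^{-1}]$ is free for some nonzero $f \in R$. Let $\cO_{1}, \cdots, \cO_{k}$ be the completions of $R$ at the zeros of $f$. A torsion-free module of countable rank over a complete discrete valuation ring is a direct sum of modules of rank one (\cite[Theorem 20]{Kap69}). By Proposition \ref{prop:separated} below, no such summand of $M_{\cO_{i}}$ is the fraction field. So $M_{\cO_{i}}$ is free. Projectivity descends along the faithfully flat map $R \to R[f^{-1}] \times \prod_{i}\cO_{i}$ (\cite[Part II, Section 3.1]{RG71}). Thus $M$ is projective, and hence free.

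It remains to show that $\mathrm{End}_{D}(M)$ is a domain. The quotient $M/(q-1)M$ is the coordinate ring of the fiber of $\mu$ over $\xi|_{q=1}$. By Theorem \ref{thm:classical}, this fiber is a nonempty irreducible local complete intersection. For strictly flat $d$, simple representations are dense in a nonempty central fiber (\cite[Theorem 1.11]{CBS06}). The map $\mu$ is smooth at any point whose stabilizer consists of scalars (\cite[Theorem 1.10]{CBS06} and its proof, or \cite[Proposition 4.1]{AMM98}). So the fiber is reduced, and $M/(q-1)M$ is an integral domain.

Take nonzero $\varphi, \psi \in \mathrm{End}_{D}(M)$. Since $M$ is cyclic over $D$ and free over $R$, we may divide them by powers of $q-1$ and assume that $\varphi(1), \psi(1) \notin (q-1)M$. Modulo $q-1$, they are multiplications by nonzero elements of an integral domain. Hence $\varphi\psi \ne 0$.
\end{proof}

\begin{proposition}\label{prop:flat}
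Suppose that $d$ is flat, and that $\gcd_{v}(d_{v})$ is invertible in the commutative ring $R$.
\begin{enumerate}
\item The module $M_{R}$ is flat over $R$.
\item If $R$ is a field and $t$ has finite order $\ell$, then every associated prime of the $R[\cX]$-module $M_{R}$ is the generic point of a component of $\mu^{-1}(\xi^{\ell})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are local on $R$, so we may assume that some $d_{o}$ is invertible. By base change from the subring generated by $t^{\pm 1}$, the $\xi_{v}^{\pm 1}$, and $d_{o}^{-1}$, we may assume in (1) that $R$ is Noetherian. Let $K$ be the complex in Definition \ref{def:complex}.

\textsf{Step 1.} A field in which $t$ has finite order $\ell$.

By Proposition \ref{prop:Frobenius}, $K$ is a complex of length $\gamma$ of finite free modules over $Z := R[\cX][s^{\pm \ell}]$. This is a regular domain of dimension $2N+1$. If $b$ is an entry of $\bL_{v}$, then $b - \chi_{\xi}(b)$ is central in $B^{+}$, and multiplication by it is null-homotopic on $P_{\bullet}$. So $\tilde{\mu}(b) - \chi_{\xi}(b)$ kills the homology of $K$. The homology is therefore supported on the set
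\begin{equation}\label{eqn:support}
	s^{\ell}\mu_{o} = \xi_{o}^{\ell}, \qquad \mu_{v} = \xi_{v}^{\ell} \quad (v \ne o).
\end{equation}
Taking determinants gives $s^{\ell d_{o}} = 1$ on this set, so it is a finite union of fibers of $\mu$. By Theorem \ref{thm:classical}, each of its components has codimension $\gamma$.

Suppose that $\bigoplus_{i > 0}H_{i}(K) \ne 0$, and localize at a minimal prime of its support. We get a free complex of length $\gamma$ over a local ring of depth at least $\gamma$, whose homology in positive degrees is nonzero and has finite length. This contradicts the acyclicity lemma of Peskine and Szpiro (\cite[Lemma 20.11]{Eis95}). Thus $K$ is a resolution of $H_{0}(K)$. By the Auslander-Buchsbaum formula, the associated primes of $H_{0}(K)$ have height at most $\gamma$. So they are generic points of \eqref{eqn:support}. Now (2) follows from Lemma \ref{lem:summand}.

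\textsf{Step 2.} An arbitrary field.

Let $S$ be the subring generated by $t^{\pm 1}$ and the $\xi_{v}^{\pm 1}$. By Lemma \ref{lem:generic}, after inverting one nonzero element of $S$, we may assume that every $H_{i}(K_{S})$ is free over $S$. Since $K_{S}$ is a bounded complex of flat modules, its homology then commutes with base change. A maximal ideal of $S$ has a finite residue field, in which $t$ has finite order. By Step 1, the free module $H_{i}(K_{S})$ vanishes at this ideal for $i > 0$. So it is zero, and $K$ is exact in positive degrees over the given field.

\textsf{Step 3.} A Noetherian ring.

We show by descending induction on $i > 0$ that $H_{i}(K \otimes_{R}U) = 0$ for every $R$-module $U$. This is clear for $i > \gamma$. If it holds for $i+1$, then $H_{i}(K \otimes_{R}-)$ is left exact. For a prime $\mathfrak{p}$, the module $R/\mathfrak{p}$ embeds in its fraction field, so this functor kills it by Step 2. Prime filtrations and direct limits give the statement for every $U$. The case $i = 1$ shows that $H_{0}(K) \otimes_{R}-$ is exact. By Lemma \ref{lem:summand}, $M$ is flat.
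\end{proof}

The last proposition shows that division by $q - q_{0}$ always stops.

\begin{proposition}\label{prop:separated}
Suppose that $d$ is strictly flat. Let $q_{0} \in \CC^{\times}$, $\hbar := q - q_{0}$, and $\cO := \CC[[\hbar]]$. Then $\bigcap_{j}\hbar^{j}M_{\cO} = 0$.
\end{proposition}

\begin{proof}
Suppose that $U := \bigcap_{j}\hbar^{j}M_{\cO}$ is nonzero.

\textsf{Step 1.} Descent to a finitely generated ring.

Since $M_{\cO}$ is torsion-free, $U = \hbar U$. By Lemma \ref{lem:generic}, $U$ has finitely many generators $u_{i}$ over $D_{\cO}$, and we may write $u_{i} = \hbar\sum_{j}b_{ij}u_{j}$. Choose a finitely generated subring $S \subset \cO$ which contains $t^{\pm 1}$, the $\xi_{v}^{\pm 1}$, the $d_{v}^{-1}$, and $\hbar$, and over which the $u_{i}$ and $b_{ij}$ are defined. By Proposition \ref{prop:flat}, $M_{S} \subset M_{\cO}$. So $U_{S} := \sum_{i}D_{S}u_{i}$ is nonzero and torsion-free, and $U_{S} = \hbar U_{S}$.

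The element $t = (q_{0} + \hbar)^{2}$ is transcendental over $\QQ$. Hence $S \otimes \QQ$ is torsion-free, and so flat, over $\QQ[t]$. After inverting an integer, we may assume that $S$ is flat over $\ZZ[t]$ (\cite[Theorem 11.2.6]{EGA}). By Lemma \ref{lem:generic}, there is a nonzero $f \in S$ such that $U_{S}[f^{-1}]$ and $(M_{S}/U_{S})[f^{-1}]$ are free.

\textsf{Step 2.} Specialization to a root of unity.

As $\hbar$ is not a unit of $\cO$, it lies in a maximal ideal $\mathfrak{m}$ of $S$. Let $p_{0}$ be the characteristic of the finite field $S/\mathfrak{m}$, and let $\ell_{0}$ be the order of $t$ in it. For every $\ell$ of the form $\ell_{0}p_{0}^{j}$, we have $\Phi_{\ell}(t) \in \mathfrak{m}$. By going-down, there is a prime $\mathfrak{q}_{\ell} \subset \mathfrak{m}$ whose contraction to $\ZZ[t]$ is $(\Phi_{\ell})$. We take it minimal, so that it has height one. These primes are distinct, and only finitely many primes of height one contain $f$. Fix $\ell$ with $f \notin \mathfrak{q}_{\ell}$.

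Set $S' := S/\mathfrak{q}_{\ell}$, and let $F$ be its fraction field. Let $U'$ be the image of $U_{S}$ in $M_{S'}$. Then $U' = \hbar U'$. By the choice of $f$, $U' \otimes F$ is a nonzero submodule of $M_{F}$.

\textsf{Step 3.} Comparison of supports.

By Proposition \ref{prop:Frobenius}, $U'$ is a finite module over the commutative ring $S'[\cX]$. By Nakayama's lemma, it is killed by $1 - \hbar z$ for some $z \in S'[\cX]$. By Theorem \ref{thm:classical} and Proposition \ref{prop:flat}, the only associated prime of $M_{F}$ is the generic point of the irreducible scheme $\mu^{-1}(\xi^{\ell})_{F}$. So $1 - \hbar z$ is nilpotent in $F[\mu^{-1}(\xi^{\ell})]$.

The ring $S'[\mu^{-1}(\xi^{\ell})]$ is flat over $S'$, by Proposition \ref{prop:flat} applied to the parameters $1$ and $\xi^{\ell}$. Hence $1 - \hbar z$ is nilpotent in this ring too, and $\hbar$ is invertible in it. It follows that $\mu^{-1}(\xi^{\ell})$ is empty over $S/\mathfrak{m}$. This contradicts Theorem \ref{thm:classical}.
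\end{proof}

\begin{remark}
If $q_{0} = 1$ or $q_{0}$ is not a root of unity, then taking invariants is exact over the local ring at $q_{0}$ (see \cite[Section 2.1]{GJV23}). So the fiber of $\cA_{q}(Q, d, \xi)$ at $q_{0}$ is the Hamiltonian reduction performed at $q_{0}$. In particular, its fiber at $q = 1$ is the coordinate ring of the multiplicative quiver variety. We do not claim that the fibers at all special values of $q$ are domains, or that $M$ is free when $d$ is flat but not strictly flat.
\end{remark}

We end with the counterexample announced in the introduction.

\begin{example}\label{ex:torsion}
Let $Q$ have two edges from a vertex of dimension $1$ to a vertex of dimension $2$. The vector $d = (1, 2)$ is not flat, since $p(d) = 0$ and $p(1, 1) + p(0, 1) = 1$. Fix $c \in \CC \setminus \{0, 1\}$ and take $\xi = (t^{4}c^{-2}, c)$. We use primes for the second edge. Set $z := 1 + XY$ and $z' := 1 + X'Y'$. These $1 \times 1$ matrices are invariant elements of $D$. The moment map equations are $zz' = c^{2}t^{-4}$ and $gg' = c$.

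At $q = 1$, the fiber contains points with $g = \mathrm{diag}(c, 1)$ and $g' = \mathrm{diag}(1, c)$. At any of its points, $gg' - 1$ is invertible, so $Y$ and $Y'$ span $\CC^{2}$. Thus the stabilizers consist of scalars, and $\mu$ is smooth along the fiber.

For a $2 \times 2$ matrix, let $\tau$ be $t^{-1}$ times the first diagonal entry plus the second. By \eqref{eqn:corner} and the identity $g^{-1} = 1 - Yz^{-1}X = 1 - t^{-1}(g-1)z^{-1}$,
\[
	\tau(g) = 1 + tz, \qquad \tau(g^{-1}) = t^{-1} + t^{-2}z^{-1}.
\]
Modulo $J$ we have $g' \equiv cg^{-1}$, so $1 + tz' \equiv c(t^{-1} + t^{-2}z^{-1})$. Multiplying by $z$ and using $zz' \equiv c^{2}t^{-4}$, we obtain
\[
	(t - c)(z - ct^{-2}) = 0 \quad \text{in } \cA_{q}(Q, d, \xi).
\]
To see that the second factor is nonzero, set $t = c$. The braided tensor product of $E/\sum Ey_{a1}$ and $E'/\sum E'x'_{1a}$ is a $D$-module. On the vector $1 \otimes 1$, we have $g = t$, $g' = 1$, $z = 1$, and $z' = t^{-2}$. So $J$ kills this vector, while $z - ct^{-2}$ acts on it by $1 - c^{-1} \ne 0$. Therefore $\cA_{q}(Q, d, \xi)$ has $(q^{2} - c)$-torsion.
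\end{example}

\begin{thebibliography}{ACDHM21}

\bibitem[AMM98]{AMM98}
A. Alekseev, A. Malkin, and E. Meinrenken.
\newblock Lie group valued moment maps.
\newblock {\em J. Differential Geom.} 48 (1998), 445--495.

\bibitem[ACDHM21]{ACDHM21}
F. Azad, Z. Chen, M. Dreyer, R. Horowitz, and H.-B. Moon.
\newblock Presentations of the Roger-Yang generalized skein algebra.
\newblock {\em Algebr. Geom. Topol.} 21 (2021). arXiv:2007.11160.

\bibitem[BFG06]{BFG06}
R. Bezrukavnikov, M. Finkelberg, and V. Ginzburg.
\newblock Cherednik algebras and Hilbert schemes in characteristic $p$.
\newblock {\em Represent. Theory} 10 (2006), 254--298.

\bibitem[CB01]{CB01}
W. Crawley-Boevey.
\newblock Geometry of the moment map for representations of quivers.
\newblock {\em Compositio Math.} 126 (2001), 257--293.

\bibitem[CBS06]{CBS06}
W. Crawley-Boevey and P. Shaw.
\newblock Multiplicative preprojective algebras, middle convolution and the Deligne-Simpson problem.
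\newblock {\em Adv. Math.} 201 (2006), 180--208.

\bibitem[DD91]{DD91}
R. Dipper and S. Donkin.
\newblock Quantum $GL_{n}$.
\newblock {\em Proc. London Math. Soc.} 63 (1991), 165--211.

\bibitem[Eis95]{Eis95}
D. Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry.}
\newblock Graduate Texts in Mathematics, 150. Springer, 1995.

\bibitem[GJS19]{GJS19}
I. Ganev, D. Jordan, and P. Safronov.
\newblock The quantum Frobenius for character varieties and multiplicative quiver varieties.
\newblock arXiv:1901.11450.

\bibitem[Gro66]{EGA}
A. Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
\newblock {\em Publ. Math. IH\'ES} 28 (1966).

\bibitem[GJV23]{GJV23}
S. Gunningham, D. Jordan, and M. Vazirani.
\newblock Quantum character theory.
\newblock arXiv:2309.03117.

\bibitem[Hau10]{Hau10}
T. Hausel.
\newblock Kac's conjecture from Nakajima quiver varieties.
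\newblock {\em Invent. Math.} 181 (2010), 21--37.

\bibitem[HLRV13]{HLRV13}
T. Hausel, E. Letellier, and F. Rodriguez-Villegas.
\newblock Arithmetic harmonic analysis on character and quiver varieties II.
\newblock {\em Adv. Math.} 234 (2013), 85--128.

\bibitem[Hol99]{Hol99}
M. P. Holland.
\newblock Quantization of the Marsden-Weinstein reduction for extended Dynkin quivers.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 813--834.

\bibitem[Jor14]{Jor14}
D. Jordan.
\newblock Quantized multiplicative quiver varieties.
\newblock {\em Adv. Math.} 250 (2014), 420--466.

\bibitem[Kap69]{Kap69}
I. Kaplansky.
\newblock {\em Infinite abelian groups.} Revised edition.
\newblock University of Michigan Press, 1969.

\bibitem[LW54]{LW54}
S. Lang and A. Weil.
\newblock Number of points of varieties in finite fields.
\newblock {\em Amer. J. Math.} 76 (1954), 819--827.

\bibitem[Mac95]{Mac95}
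I. G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials.} Second edition.
\newblock Oxford University Press, 1995.

\bibitem[Maj95]{Maj95}
S. Majid.
\newblock {\em Foundations of quantum group theory.}
\newblock Cambridge University Press, 1995.

\bibitem[MR01]{MR01}
J. C. McConnell and J. C. Robson.
\newblock {\em Noncommutative Noetherian rings.}
\newblock Graduate Studies in Mathematics, 30. American Mathematical Society, 2001.

\bibitem[RG71]{RG71}
M. Raynaud and L. Gruson.
\newblock Crit\`eres de platitude et de projectivit\'e.
\newblock {\em Invent. Math.} 13 (1971), 1--89.

\bibitem[Saf21]{Saf21}
P. Safronov.
\newblock A categorical approach to quantum moment maps.
\newblock {\em Theory Appl. Categ.} 37 (2021), 818--862.

\bibitem[Tik20]{Tik20}
A. Tikaradze.
\newblock Generic simplicity of quantum Hamiltonian reductions.
\newblock arXiv:2007.03818.

\bibitem[VdB08]{VdB08}
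M. Van den Bergh.
\newblock Double Poisson algebras.
\newblock {\em Trans. Amer. Math. Soc.} 360 (2008), 5711--5769.

\bibitem[VV10]{VV10}
M. Varagnolo and E. Vasserot.
\newblock Double affine Hecke algebras at roots of unity.
\newblock {\em Represent. Theory} 14 (2010), 510--600.

\bibitem[Wen23]{Wen23}
J. Wen.
\newblock Quantum Harish-Chandra isomorphism for the double affine Hecke algebra of $GL_{n}$.
\newblock Preprint, 2023.

\bibitem[Yam08]{Yam08}
D. Yamakawa.
\newblock Geometry of multiplicative preprojective algebra.
\newblock {\em Int. Math. Res. Pap.} 2008, Art. ID rpn008.

\bibitem[Zel81]{Zel81}
A. V. Zelevinsky.
\newblock {\em Representations of finite classical groups.}
\newblock Lecture Notes in Mathematics, 869. Springer, 1981.

\end{thebibliography}

\end{document}
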